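\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{url}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\ddim}{\underline{dim}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

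\title{Linear free divisors along a generic line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Granger, Mond and Schulze that a reductive linear free divisor has as many irreducible components as its ambient representation has irreducible summands, and that quiver linear free divisors come from trees.
The count rests on one observation: the Lie algebra of the divisor is the direct sum of the isotropy algebras at the points where a generic line meets it.
This also yields Pike's count of components for non-reductive groups.

Independently of this count, we reprove the homogeneity results of the same authors for quiver linear free divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a reduced hypersurface in $V=\CC^n$.
It is a linear free divisor when $n$ linear vector fields form a basis of its module of logarithmic vector fields.
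In that case the connected group $G$ of linear symmetries of $D$ has dimension $n$, and $V\setminus D$ is an orbit of $G$.
Many examples arise as discriminants in representation spaces of quivers \cite{BM06}; these are the quiver linear free divisors.

We return to two questions treated by Granger, Mond and Schulze \cite{GMS11}:
\begin{enumerate}
\item\label{q1} How does linear freeness of $D$ constrain the $G$-module $V$?
\item\label{q2} Which homogeneity properties does $D$ have away from the origin?
\end{enumerate}

Our main purpose is a simpler proof of their answer to question~\eqref{q1}, which is \cite[Thm.~1.1]{GMS11} together with the multiplicity statement of \cite[Thm.~2.7]{GMS11}.
We obtain it in Theorems~\ref{count} and \ref{tree}.

\begin{thm}\label{main}
(1) Let $D\subset V$ be a linear free divisor with $k$ irreducible components and with reductive group $G$.
Then $V$ is a direct sum of $k$ pairwise non-isomorphic irreducible $G$-modules.

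(2) If a quiver gives rise to a linear free divisor, then its underlying graph has no cycles.
\end{thm}

The proof in \cite[\S2.2]{GMS11} first identifies $k$ with the dimension of the center of $G$.
For this it uses the description by Sato and Kimura \cite{SK77} of the lattice of relative invariants, the descent of characters to functions on the open orbit, and the decomposition of $G$ into its center and its derived group.
Pike \cite{Pik14} later proved that $k=\dim G/[G,G]$ for every linear free divisor, and revisited the reductive case from this point of view.
His argument combines Brion's criterion for linear freeness with a theory of additive relative invariants.

We replace these tools by the fact that a matrix with distinct eigenvalues is diagonalizable.
A generic line meets $D$ in $n$ points, and the isotropy algebras at these points are the eigenspaces of a single endomorphism of the Lie algebra $\fg$ of $G$ (Lemma~\ref{line}).
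Points on the same component have conjugate isotropy algebras, so $\fg$ carries just $k$ independent invariant linear forms.
This is Pike's theorem.
The remaining step, that every $G$-endomorphism of $V$ lies in $\fg$, is taken from \cite{GMS11}; we read it off from the determinant defining $D$.
That step alone gives part~(2).
The whole proof occupies \S\S\ref{s:def}--\ref{s:rep}.

The rest of the article concerns question~\eqref{q2}.
In Theorems~\ref{euler}, \ref{nonreg} and \ref{tame} we reprove \cite[Thm.~1.4]{GMS11}.

\begin{thm}\label{second}
Let $D$ be a quiver linear free divisor.
Then $D$ is strongly Euler homogeneous, and it is weakly quasihomogeneous at each point which is not a regular representation.
If the quiver is tame, then $D$ is weakly quasihomogeneous at every point.
\end{thm}

As in \cite{GMS11}, the logarithmic comparison theorem follows in the tame case by \cite[Rem.~1.7.4]{NM08}.
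Strong Euler homogeneity can fail for general linear free divisors \cite{dVR25}.

Our proof of the first assertion is longer than the one in \cite{GMS11}, but it avoids a step there which we were unable to justify (Remark~\ref{gap}).
It adapts the rigidity argument of Katz \cite{Kat96}, in the form given to it by Crawley-Boevey for deformed preprojective algebras \cite{CB00,CB01}.
For the second assertion we follow \cite{GMS11}.
For the third, a remark on socles replaces the computation of extension groups within tubes.
We do not revisit the results of \cite{GMS11} on castling and reflection functors.
References to that paper follow the numbering of its arXiv text.

\section{Linear free divisors}

\subsection{Definition and notation}\label{s:def}

We identify $A\in\End(V)$ with the vector field $x\mapsto Ax$.
Let $D\subset V$ be a \emph{linear free divisor}, so that $\Der(-\log D)$ has a basis $A_1,\dots,A_n\in\End(V)$.
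Saito's criterion \cite[Thm.~1.8.(ii)]{Sai80} says that
\begin{equation}\label{saito}
f(x)=\det(A_1x,\dots,A_nx)
\end{equation}
is a reduced equation of $D$.
It is homogeneous of degree $n$.
The \emph{group} of $D$ is the identity component $G$ of the stabilizer of $\CC f$ in $\GL(V)$.
Its Lie algebra is
\[
\fg=\{A\in\End(V)\mid A(f)\in\CC f\}=\CC A_1\oplus\dots\oplus\CC A_n,
\]
the second equality holding for reasons of degree.
By \eqref{saito}, the isotropy algebra $\fg_x=\{A\in\fg\mid Ax=0\}$ is non-zero exactly when $x\in D$.

Write $f=f_1\cdots f_k$ with $f_i$ irreducible, and let $D_i$ be the zero set of $f_i$.
Being connected, $G$ preserves each $D_i$, so $f_i(gx)=\chi_i(g)f_i(x)$ for a character $\chi_i$.
Its differential $\lambda_i$ lies in the space $(\fg^*)^G$ of invariant linear forms on $\fg$, and $A(f_i)=\lambda_i(A)f_i$.
Hence
\begin{equation}\label{lambda}
\lambda_i(\id)=\deg f_i\ne0,\qquad\lambda_i(\fg_x)=0\quad\text{for }x\notin D_i.
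\end{equation}

\subsection{Restriction to a generic line}\label{s:line}

As $f$ is reduced of degree $n$, we can choose $p,w\in V$ such that the polynomial $f(p-tw)$ has exactly $n$ distinct roots $t_1,\dots,t_n$.
In particular its leading coefficient $\pm f(w)$ is non-zero.
Set $x_a=p-t_aw$.
The factors $f_i(p-tw)$ are non-constant and have no roots in common.
So every $D_i$ contains some $x_a$, and every $x_a$ lies on only one $D_i$.

\begin{lem}\label{line}
Each $\fg_{x_a}$ is one-dimensional, and $\fg=\fg_{x_1}\oplus\dots\oplus\fg_{x_n}$.
\end{lem}

\begin{proof}
Since $w\notin D$, the map $\fg\to V$, $A\mapsto Aw$, is bijective.
So we can define $T\in\End(\fg)$ by $T(A)w=Ap$.
Then $Ax_a=(T(A)-t_aA)w$, that is, $\fg_{x_a}=\ker(T-t_a)$.
This space is non-zero because $x_a\in D$.
Thus $T$ has $n=\dim\fg$ distinct eigenvalues, and the $\fg_{x_a}$ are its eigenspaces.
\end{proof}

Kernels along a line are a familiar device in the study of determinantal hypersurfaces.
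One may also view the lemma as an infinitesimal form of Zariski's theorem that $\pi_1(V\setminus D)$ is generated by loops in a generic line.

The next statement is due to Pike \cite{Pik14}, who also makes use of isotropy groups at general points of the $D_i$.

\begin{prp}\label{forms}
For any linear free divisor, $\lambda_1,\dots,\lambda_k$ is a basis of $(\fg^*)^G$.
\end{prp}

\begin{proof}
By Lemma~\ref{line}, the orbit $Gx_a$ has dimension $n-1$, so it is open and dense in the component of $D$ through $x_a$.
Two of the points $x_a$ on the same component therefore lie in the same orbit, and their isotropy algebras are conjugate.

For each $i$ pick one $x_a\in D_i$ and a generator $B_i$ of $\fg_{x_a}$.
An invariant form that kills $B_1,\dots,B_k$ kills all the $\fg_{x_a}$, and so it is zero by Lemma~\ref{line}.
Hence evaluation at the $B_i$ embeds $(\fg^*)^G$ in $\CC^k$.
By \eqref{lambda}, the image of $\lambda_j$ is a non-zero multiple of the $j$th unit vector.
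\end{proof}

\subsection{The reductive case}\label{s:red}

The following lemma holds for any linear free divisor; compare the proof of \cite[Thm.~2.7]{GMS11}.

\begin{lem}\label{center}
The algebra $\End_G(V)$ equals the center $\fg^G$ of $\fg$.
In particular, it is commutative.
\end{lem}

\begin{proof}
Any $C\in\End_G(V)$ commutes with $A_1,\dots,A_n$.
So \eqref{saito} gives
\[
f(x+tCx)=\det(\id+tC)f(x).
\]
Differentiating at $t=0$ we get $C(f)=\tr(C)f$, whence $C\in\fg$.
Thus $\End_G(V)=\End_G(V)\cap\fg=\fg^G$.
\end{proof}

\begin{thm}\label{count}
If $G$ is reductive, then $V$ is a direct sum of $k$ pairwise non-isomorphic irreducible $G$-modules.
\end{thm}

\begin{proof}
Write $V=V_1^{\oplus m_1}\oplus\dots\oplus V_\ell^{\oplus m_\ell}$ with $m_j\ge1$ and with the $V_j$ irreducible and pairwise non-isomorphic.
By Schur's lemma, $\End_G(V)=\prod_j\Mat_{m_j}(\CC)$.
Lemma~\ref{center} forces all $m_j=1$, and then $\ell=\dim\fg^G$.
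Since $\fg$ is completely reducible, $\dim\fg^G=\dim(\fg^*)^G$, and this is $k$ by Proposition~\ref{forms}.
\end{proof}

\section{Quiver representations}

\subsection{Quiver representation spaces}\label{s:rep}

Let $Q$ be a finite connected quiver with vertex set $Q_0$ and arrow set $Q_1$, and let $d=(d_i)_{i\in Q_0}$ be a vector of positive integers.
The group $\GL(Q,d)=\prod_i\GL_{d_i}(\CC)$ acts by base change on
\[
V=\Rep(Q,d)=\bigoplus_{\alpha\colon i\to j}\Hom(\CC^{d_i},\CC^{d_j}).
\]
As in \cite{GMS11}, $(Q,d)$ \emph{defines a linear free divisor} $D$ if the discriminant of this action is a linear free divisor $D$ whose group is $G=\PGL(Q,d)=\GL(Q,d)/\CC^*$.
We assume this from now on.
Then $\fg=\fa/\CC\cdot1$, where $\fa=\prod_i\Mat_{d_i}(\CC)$.

\begin{thm}\label{tree}
The quiver $Q$ is a tree.
\end{thm}

\begin{proof}
The projections of $V$ onto its summands, one for each arrow, are linearly independent and commute with $G$.
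By Lemma~\ref{center} they lie in the center of $\fg$, which has dimension $\#Q_0-1$.
So $\#Q_1\le\#Q_0-1$, and a connected graph with this property is a tree.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Euler homogeneity}

The divisor $D$ is \emph{Euler homogeneous} at $x\in D$ if some vector field vanishing at $x$ maps $f$ to $f$ near $x$.
It is \emph{strongly Euler homogeneous} if this is so at all of its points.

We regard $\fa$ as the algebra of block diagonal endomorphisms of $W=\bigoplus_i\CC^{d_i}$, and $x\in V$ as a tuple of endomorphisms $x_\alpha$ of $W$, each supported in one block.
Then $A\in\fa$ acts by $A\cdot x=([A,x_\alpha])_\alpha$, and the endomorphism algebra of the representation $x$ is $\End_Q(x)=\{A\in\fa\mid A\cdot x=0\}$.
It consists of scalars exactly when $x\notin D$.

Consider $\lambda=\lambda_1+\dots+\lambda_k$ as a form on $\fa$, so that $A(f)=\lambda(A)f$ and $\lambda(1)=0$.
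By invariance, $\lambda(A)=\tr(\theta A)$ for a central element $\theta\in\fa$.

An idempotent $P\in\fa$ splits $V$ into eigenspaces $V_{-1}\oplus V_0\oplus V_1$.
The subspace $V_0\oplus V_1$ consists of the representations that leave $\img P$ invariant.
The following degeneration argument is standard in the theory of stability \cite{Kin94}.

\begin{lem}\label{weight}
Let $P\in\fa$ be an idempotent, $P\ne0,1$.
Then
\[
f(y_0+ty_1)=t^{\lambda(P)}f(y_0+y_1)\quad\text{for }y_0\in V_0,\ y_1\in V_1,\ t\in\CC^*.
\]
If $V_0\oplus V_1\not\subset D$, then $\lambda(P)>0$.
\end{lem}

\begin{proof}
The formula expresses the action on $f$ of the one-parameter subgroup $t\mapsto tP+1-P$.
As $y_0$ has the non-scalar endomorphism $P$, we have $f(y_0)=0$.
For the last claim, take $y_0+y_1\notin D$ and let $t$ tend to $0$.
\end{proof}

\begin{thm}\label{euler}
For every $x\in D$ there is an $A\in\End_Q(x)$ with $\lambda(A)=1$.
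Consequently $D$ is strongly Euler homogeneous, and every $x\in D$ is a decomposable representation.
\end{thm}

\begin{proof}
Suppose that $\lambda$ vanishes on $\End_Q(x)$.
Then there is a $\xi\in V^*$ with $\xi(A\cdot x)=\lambda(A)$ for all $A\in\fa$.
Fix $y\notin D$.
As $\End_Q(y)=\CC\cdot1$, there is likewise an $\eta\in V^*$ with $\eta(A\cdot y)=\lambda(A)$.
The trace pairing identifies $V^*$ with the representation space of the opposite quiver, and the two conditions become
\begin{equation}\label{moment}
\sum_\alpha[x_\alpha,\xi_\alpha]=\theta=\sum_\alpha[y_\alpha,\eta_\alpha].
\end{equation}
Define linear maps $u,v\colon\fa\to V\oplus V^*$ by
\begin{align*}
u(A)&=(Ax_\alpha-y_\alpha A,\ A\xi_\alpha-\eta_\alpha A)_\alpha,\\
v(B)&=(By_\alpha-x_\alpha B,\ B\eta_\alpha-\xi_\alpha B)_\alpha.
\end{align*}
On $V\oplus V^*$ we have the symplectic form $\omega((a,b),(a',b'))=\sum_\alpha\tr(a_\alpha b'_\alpha-b_\alpha a'_\alpha)$.
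When $\omega(u(A),v(B))$ is expanded, the terms involving both $x,\eta$ or both $y,\xi$ cancel by cyclicity of the trace.
What remains is
\[
\sum_\alpha\tr(AB[y_\alpha,\eta_\alpha])-\sum_\alpha\tr(BA[x_\alpha,\xi_\alpha])=\tr([A,B]\theta)=0.
\]
So $\rk u+\rk v\le2n$.
Since $\dim\fa=n+1$, there is a non-zero $C\in\fa$ with $u(C)=0$ or $v(C)=0$.
It is not invertible, because $x$ and $y$ lie in different orbits.

Put $U=\img C$ in the first case and $U=\ker C$ in the second.
Then $U\ne0,W$ is a $Q_0$-graded subspace, invariant under all $y_\alpha$ and $\eta_\alpha$.
Let $P\in\fa$ be a projection onto $U$.
By \eqref{moment}, $\theta|_U$ is a sum of commutators, so $\lambda(P)=\tr(\theta|_U)=0$.
But $y\in V_0\oplus V_1$, so $\lambda(P)>0$ by Lemma~\ref{weight}.
This contradiction proves the first statement.

The vector field $A$ so obtained vanishes at $x$ and satisfies $A(f)=f$.
Finally, if $x$ were indecomposable, Fitting's lemma would write $A$ as a scalar plus a nilpotent, and $\lambda=\tr(\theta\,\cdot\,)$ vanishes on both.
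\end{proof}

In the language of \cite{CB01}, the pair $(y,\eta)$ is a simple module over a deformed preprojective algebra.
The proof reproduces the known fact that a simple module whose dimension vector is a real root is the only module of that dimension vector.

\begin{rmk}\label{gap}
In \cite[\S3.5]{GMS11} one takes any splitting of $x$ into two summands and infers that the corresponding projection yields an Euler field, because it acts non-trivially on the normal space to the orbit.
This does not suffice.
For the quiver $1\to2\to3$ with $d=(1,1,1)$ we have $f=z_1z_2$.
At $x=0$, the projection onto the middle vertex gives the field $z_1\partial_1-z_2\partial_2$, which has non-zero weights and kills $f$.
\end{rmk}

\subsection{Local quasihomogeneity}

The divisor $D$ is \emph{weakly quasihomogeneous} at $x$ if, in some analytic coordinates centered at $x$, it has an equation that is weighted homogeneous of positive degree for non-negative weights.
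The criterion below and its application in Theorem~\ref{nonreg} come from \cite[\S3.6]{GMS11}.
We include proofs for completeness.
We write $\Ext_Q$ for $\Ext^1_Q$.

\begin{prp}\label{split}
Let $x\in D$ have an indecomposable summand $X$ such that $\Ext_Q(X,x)=0$ or $\Ext_Q(x,X)=0$.
Then $D$ is weakly quasihomogeneous at $x$.
\end{prp}

\begin{proof}
By Theorem~\ref{euler}, $X\ne x$.
So in either case $x=M'\oplus M''$ with both summands non-zero and $\Ext_Q(M',M'')=0$.
Let $P$ be the projection onto $M'$ along $M''$.
Then $x\in V_0$ and $V_{-1}=\bigoplus_{\alpha\colon i\to j}\Hom(M'_i,M''_j)$.
Recall that $\Ext_Q(M',M'')$ is the cokernel of
\[
\bigoplus_i\Hom(M'_i,M''_i)\to V_{-1},\qquad A\mapsto A\cdot x.
\]
Hence $V_{-1}\subset\fg x$, and we can write $V=\fg x\oplus N_0\oplus N_1$ with $N_j\subset V_j$.

Let $\fc$ be a complement of $\fg_x$ in $\fg$.
The map
\[
\fc\oplus N_0\oplus N_1\to V,\qquad(A,z_0,z_1)\mapsto\exp(A)(x+z_0+z_1),
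\]
is an analytic chart at $x$.
It pulls $f$ back to $e^{\lambda(A)}h(z_0,z_1)$, where $h(z_0,z_1)=f(x+z_0+z_1)$.
So $h$ is a local equation of $D$, and in particular $h\ne0$.
Lemma~\ref{weight} now gives $h(z_0,tz_1)=t^{\lambda(P)}h(z_0,z_1)$ with $\lambda(P)>0$.
Assign weight $1$ to the coordinates on $N_1$ and weight $0$ to the others.
\end{proof}

By Theorem~\ref{tree}, $Q$ has no oriented cycles, so the Auslander--Reiten translations $\tau$ and $\tau^{-1}$ are available \cite[\S6]{CB92}.
They satisfy
\begin{equation}\label{AR}
\Ext_Q(X,Y)^*\cong\Hom_Q(Y,\tau X)\cong\Hom_Q(\tau^{-1}Y,X).
\end{equation}
Moreover $\tau^{-j}\tau^jY\cong Y$ for any integer $j$ and any indecomposable $Y$ with $\tau^jY\ne0$.
A representation is \emph{regular} if no power of $\tau$ or $\tau^{-1}$ kills any of its indecomposable summands.

\begin{thm}\label{nonreg}
If $x\in D$ is not regular, then $D$ is weakly quasihomogeneous at $x$.
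\end{thm}

\begin{proof}
Suppose that $\tau^m$ kills an indecomposable summand $X$ of $x$, and choose $X$ and $m\ge1$ with $m$ minimal.
Every indecomposable summand $Y$ then has $\tau^{m-1}Y\ne0$, so by \eqref{AR}
\[
\Ext_Q(X,Y)^*\cong\Hom_Q(Y,\tau X)\cong\Hom_Q(\tau^{m-1}Y,\tau^mX)=0.
\]
Thus $\Ext_Q(X,x)=0$.
If instead a power of $\tau^{-1}$ kills a summand, the dual argument gives an $X$ with $\Ext_Q(x,X)=0$.
Now apply Proposition~\ref{split}.
\end{proof}

\subsection{The tame case}

Let $\langle a,b\rangle=\sum_ia_ib_i-\sum_{\alpha\colon i\to j}a_ib_j$ be the Euler form.
The quiver is \emph{tame} if $q(a)=\langle a,a\rangle$ is positive semidefinite but not definite.
The radical of $q$ is then generated by a positive vector $\delta$.
We use the following classical facts on tame quivers, also used in \cite{GMS11}; see \cite{DR76} and \cite[\S\S7--9]{CB92}.
\begin{enumerate}
\item[(a)] An indecomposable $X$ is regular if and only if $\langle\delta,\ddim X\rangle=0$.
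\item[(b)] The regular representations form an exact Abelian subcategory, on which $\tau$ is an autoequivalence.
In this category each indecomposable is uniserial, with composition factors of the form $S,\tau S,\tau^2S,\dots$ from top to socle.
\item[(c)] Each simple object of this category has a finite $\tau$-orbit, and the dimension vectors of the members of the orbit add up to $\delta$.
\item[(d)] A regular representation with only scalar endomorphisms has dimension vector $\le\delta$.
\end{enumerate}

\begin{thm}\label{tame}
If $Q$ is tame, then $D$ is weakly quasihomogeneous at every point.
\end{thm}

\begin{proof}
By Theorem~\ref{nonreg} we need only consider a regular $x\in D$.
Then $\langle\delta,d\rangle=0$ by (a).
Any $y\notin D$ has only scalar endomorphisms, so it is regular by (a), and $d\le\delta$ by (d).
Also $d\ne\delta$, since $q(d)=\dim\fa-n=1$.

From here on, composition factors and socles are taken in the regular category.
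By (c), the composition factors of $x$ do not exhaust any $\tau$-orbit.
So $x$ has a factor $S$ such that $\tau S$ is not a factor.
Let $X$ be an indecomposable summand of $x$ in which $S$ occurs.
By (b), $S$ is the socle of $X$, and $\tau X$ is uniserial with socle $\tau S$.
The image of a non-zero map $x\to\tau X$ would contain $\tau S$, making $\tau S$ a factor of $x$.
Hence $\Ext_Q(X,x)^*\cong\Hom_Q(x,\tau X)=0$, and Proposition~\ref{split} applies.
\end{proof}

This completes the proof of Theorem~\ref{second}.

\end{document}
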